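\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A short proof of Landau damping for the Vlasov-HMF model]{A short proof of Sobolev Landau damping\\ for the Vlasov-HMF model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q83, 35P25}
\keywords{Vlasov equations, HMF model, Landau damping, Volterra equations}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Faou and Rousset on nonlinear Landau damping near Penrose stable homogeneous states of the Vlasov-HMF model. The continuation argument involves one norm, and the linearized equation is inverted only in $L^2$. The required Sobolev index drops from $7$ to $5$ as a by-product.
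\end{abstract}

\maketitle

\section{Introduction}

Nonlinear Landau damping on the torus was established by Mouhot and Villani \cite{MV} for analytic and Gevrey perturbations of stable homogeneous states. Shorter proofs are due to Bedrossian, Masmoudi and Mouhot \cite{BMM} and to Grenier, Nguyen and Rodnianski \cite{GNR}; see also the notes \cite{Bnotes}. For the Vlasov-Poisson system, long chains of plasma echoes prevent a direct extension of this theory to Sobolev spaces \cite{Bechoes}.

The situation is better for the Hamiltonian Mean-Field (HMF) model, whose interaction kernel is a cosine. Faou and Rousset \cite{FR} proved that small Sobolev perturbations are then damped at a polynomial rate. Their method has been adapted to the Kuramoto model \cite{FGG}, to splitting schemes \cite{FHR} and, on long time intervals, to inhomogeneous states \cite{FRS}. An analytic counterpart is studied in \cite{BCR}. To our knowledge, the original proof has remained the simplest one for their theorem. The purpose of this paper is to give a simpler one.

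\subsection{The Vlasov-HMF model}
Let $\T=\R/2\pi\Z$, with the measure $\dd x$ normalized to have mass one (another normalization amounts to multiplying the unknown by a constant). We study real solutions of
\begin{equation}\label{hmf}
\partial_t f+v\,\partial_x f=\partial_x\Big(\int_{\T\times\R}P(x-y)f(t,y,u)\,\dd y\,\dd u\Big)\,\partial_v f,\qquad P(x)=\cos x,
\end{equation}
on $\T\times\R$. The notation is that of \cite{FR}. We fix a real number $m_0>1/2$, write $\jb{v}=(1+v^2)^{1/2}$, and set, for integers $n\geq0$ and $k\in\Z$,
$$
\|h\|_{\Hc^n}^2=\sum_{|\alpha|\leq n}\int_{\T\times\R}\jb{v}^{2m_0}|\partial_{x,v}^\alpha h|^2\,\dd x\,\dd v,
\qquad
\hat h_k(\xi)=\int_{\T\times\R}h\,e^{-ikx-i\xi v}\,\dd x\,\dd v .
$$
Given a homogeneous state $\eta(v)$ and $\eps>0$, we define the profile $g$ and the density modes $\zeta_k$ by
$$
f(t,x+tv,v)=\eta(v)+\eps g(t,x,v),\qquad \zeta_k(t)=\hat g_k(t,kt).
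$$
Since $g$ is real, $\zeta_{-k}=\overline{\zeta_k}$, and we abbreviate $\zeta=\zeta_1$. With $\{a,b\}=\partial_xa\,\partial_vb-\partial_va\,\partial_xb$, equation \eqref{hmf} becomes
\begin{equation}\label{eqg}
\partial_tg=\{\phi,\eta+\eps g\},\qquad \phi(t,x,v)=\frac12\sum_{k=\pm1}\zeta_k(t)\,e^{ik(x+tv)} .
\end{equation}
The force in \eqref{hmf} and all its $x$ derivatives are bounded by the conserved quantity $\|f\|_{L^1}$. The classical method of characteristics therefore gives, for $\eta$ and $g(0)$ in $\Hc^s$, a unique global solution $g\in C([0,\infty);\Hc^s)$. In particular $\zeta$ is continuous. Only the large time behavior is at issue.

\subsection{The Penrose criterion}
The linearized dynamics is governed by
$$
K(t)=-\tfrac12\,t\,\hat\eta_0(t)\,\mathbf 1_{t\geq0},\qquad \hat K(\tau)=\int_\R e^{-i\tau t}K(t)\,\dd t .
$$
If $\eta\in\Hc^2$, then $K$ is integrable (see Lemma \ref{lememb}), so $\hat K$ is holomorphic in $\{\operatorname{Im}\tau<0\}$ and continuous up to the real axis. The stability assumption is
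$$
{\bf (H)}\qquad \inf_{\operatorname{Im}\tau\leq0}|1-\hat K(\tau)|>0 .
$$
The assumption of the same name in \cite{FR} also requires $(1+v^2)\eta\in\Hc^5$, which we shall not need.

\subsection{Main result}

\begin{theorem}\label{main}
Let $s\geq5$ be an integer and let $\eta\in\Hc^{s+1}$ satisfy {\bf (H)}. There are $c,C>0$, depending only on $s$, $m_0$ and $\eta$, such that if $\|g(0)\|_{\Hc^s}\leq R_0$ and $0<\eps\leq c/R_0$, then
\begin{equation}\label{mainest}
\forall\,t\geq0,\qquad \frac{\|g(t)\|_{\Hc^s}}{\jb{t}^{5/2}}+\jb{t}^{s-1}|\zeta_{\pm1}(t)|+\|g(t)\|_{\Hc^{s-3}}\leq CR_0 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{FR}, which assumes $s\geq7$ and $\eta\in\Hc^{s+4}$ and bounds, uniformly in $T$ and in small $\eps$, the quantity
$$
Q_{T,s}(g)=\sup_{[0,T]}\frac{\|g(t)\|_{\Hc^s}}{\jb{t}^{3}}+\sup_{[0,T]}\jb{t}^{s-1}|\zeta_{\pm1}(t)|+\sup_{[0,T]}\|g(t)\|_{\Hc^{s-4}} .
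$$
We also recover the scattering statement \cite[Corollary 1.2]{FR}, with a slightly better rate.

\begin{corollary}\label{scat}
In the setting of Theorem \ref{main}, there is $g^\infty\in\Hc^{s-3}$ such that
$$
\|g(t)-g^\infty\|_{\Hc^n}\leq\frac{CR_0}{\jb{t}^{s-n-5/2}},\qquad t\geq0,\quad 0\leq n\leq s-3 .
$$
\end{corollary}

For $k\neq0$ we have $\hat f_k(t,\xi)=\eps\hat g_k(t,\xi+kt)=O(\jb{\xi+kt}^{3-s})$. Hence $f(t)$ converges weakly to the homogeneous state $\eta+\eps\int_\T g^\infty\dd x$.

\medskip

Let us compare the two proofs. In \cite{FR}, the three terms of $Q_{T,s}$ are propagated together. The longest step is a weighted $L^\infty$ estimate for a linear Volterra equation, proved by separating high and low time frequencies and by induction on the weight. The nonlinear term is cut into three pieces, and two energy estimates are deduced from a commutator lemma in Fourier variables.

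Here the only bootstrap assumption is that $\eps g$ is small in $\Hc^2$ and that each further derivative costs at most one power of $t$. This crude information suffices for two reasons. First, a single Cauchy-Schwarz inequality shows that the whole integral term in the equation for $\zeta$ maps weighted $L^2$ into both weighted $L^2$ and weighted $L^\infty$ (Lemma \ref{lemB}). The linear equation thus has to be inverted only in $L^2$, where Plancherel's theorem applies, and the pointwise decay is read off from the equation. Second, differentiating $\phi$ also costs one power of $t$, so all the terms of the Leibniz formula obey the same bound. This gives one energy inequality, valid at every order, whose right-hand side involves $\zeta$ alone.

Several ingredients are borrowed. The profile, the Volterra equation and its $L^2$ theory come from \cite{MV}, and closing the nonlinear estimate of the density in $L^2$ in time is the strategy of \cite{BMM}. The structural fact that the nonlinearity vanishes at the only resonance $\sigma=t$ is the key observation of \cite{FR}, where it is also remarked that the $L^2$ version of the linear estimate is easy. For a linear Volterra equation, the passage from $L^2$ to $L^\infty$ by the Cauchy-Schwarz inequality appears in \cite[Section 4.3]{FGG}.

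Sections \ref{secapriori} and \ref{secproof} contain the proof of Theorem \ref{main}, and Section \ref{secscat} that of Corollary \ref{scat}. Section \ref{secfinite} is a complement on kernels with several Fourier modes.

\section{A priori estimates}\label{secapriori}

Let $s$ and $\eta$ be as in Theorem \ref{main}, and let $g$ solve \eqref{eqg} with $\|g(0)\|_{\Hc^s}\leq R_0$. The letter $C$ denotes constants depending only on $s$, $m_0$ and $\eta$. For functions $h(t,x,v)$ and $y(t)$, we put
$$
N_T(h)=\sup_{0\leq t\leq T}\ \max_{2\leq n\leq s}\frac{\|h(t)\|_{\Hc^n}}{\jb{t}^{n-2}},
\qquad
Z_T(y)=\big\|\jb{t}^{s-1}y\big\|_{L^2(0,T)} .
$$
Regularity is converted into decay by the following inequality.

\begin{lemma}\label{lememb}
For $0\leq n\leq s+1$, $k\in\Z$ and $q\in\{2,\infty\}$, we have $\|\jb{\xi}^n\hat h_k\|_{L^q(\R)}\leq C\|h\|_{\Hc^n}$.
\end{lemma}

\begin{proof}
Since $(i\xi)^n\hat h_k$ is the transform of $\partial_v^nh$, it suffices to treat $n=0$. For $q=2$ we use Plancherel's theorem. For $q=\infty$ we use $|\hat h_k|\leq\|h\|_{L^1}\leq\|\jb{v}^{-m_0}\|_{L^2}\|h\|_{\Hc^0}$.
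\end{proof}

\subsection{Estimate of $\zeta$}

\begin{proposition}\label{propzeta}
There is $\delta\in(0,1]$, depending only on $s$, $m_0$ and $\eta$, such that $\eps N_T(g)\leq\delta$ implies
$$
Z_T(\zeta)+\sup_{0\leq t\leq T}\jb{t}^{s-1}|\zeta(t)|\leq CR_0 .
$$
\end{proposition}

\begin{proof}
We have $\{\phi,h\}=\partial_x\phi\,(\partial_v-t\partial_x)h$. With $h=\eta+\eps g$, the Fourier transform of \eqref{eqg} is therefore
$$
\partial_t\hat g_n(t,\xi)=-\frac12\sum_{k=\pm1}k\,(\xi-nt)\,\zeta_k(t)\,\hat h_{n-k}(t,\xi-kt).
$$
We integrate in time and then take $n=1$, $\xi=t$. This gives
\begin{equation}\label{eqzeta}
\zeta(t)=\hat g_1(0,t)+B[\eta+\eps g](t),
\end{equation}
where
$$
B[h](t)=-\frac12\sum_{k=\pm1}k\int_0^t(t-\sigma)\,\zeta_k(\sigma)\,\hat h_{1-k}(\sigma,t-k\sigma)\,\dd\sigma .
$$
The map $B$ is linear, and $B[\eta](t)=\int_0^tK(t-\sigma)\zeta(\sigma)\,\dd\sigma$ because $\hat\eta_2=0$. We rely on two lemmas, which are proved just below.

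\begin{lemma}\label{lemB}
For $h\in C([0,T];\Hc^s)$ and $q\in\{2,\infty\}$,
$$
\big\|\jb{t}^{s-1}B[h]\big\|_{L^q(0,T)}\leq C\,N_T(h)\,Z_T(\zeta).
$$
\end{lemma}

\begin{lemma}\label{lemV}
If $y,F\in L^2(0,T)$ and $y(t)=F(t)+\int_0^tK(t-\sigma)y(\sigma)\,\dd\sigma$, then $Z_T(y)\leq CZ_T(F)$.
\end{lemma}

We apply Lemma \ref{lemV} to \eqref{eqzeta} with $F=\hat g_1(0,\cdot)+\eps B[g]$. By Lemmas \ref{lememb} and \ref{lemB} with $q=2$,
$$
Z_T(\zeta)\leq CR_0+C\eps N_T(g)\,Z_T(\zeta).
$$
As $Z_T(\zeta)$ is finite, the last term is absorbed if $\delta$ is small, and $Z_T(\zeta)\leq CR_0$. We now return to \eqref{eqzeta} and use the same two lemmas with $q=\infty$. Since $N_T(\eta+\eps g)\leq\|\eta\|_{\Hc^s}+1$, we find
\[
\sup_{0\leq t\leq T}\jb{t}^{s-1}|\zeta(t)|\leq CR_0+CN_T(\eta+\eps g)\,Z_T(\zeta)\leq CR_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemB}]
Let $A(\sigma,\xi)=\jb{\xi}^2+\jb{\sigma}^{2-s}\jb{\xi}^s$. Lemma \ref{lememb} with $n=2$ and $n=s$ gives
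\begin{equation}\label{Ah}
\|(A\hat h_j)(\sigma,\cdot)\|_{L^q(\R)}\leq CN_T(h),\qquad 0\leq\sigma\leq T,\quad j\in\Z,\quad q\in\{2,\infty\}.
\end{equation}
Let $0\leq\sigma\leq t$ and $\xi=t-k\sigma$. For both $k=1$ and $k=-1$ we have $t-\sigma\leq\xi$, and hence also $\jb{t}\leq\jb{\sigma}+\jb{\xi}$. Therefore
\begin{equation}\label{key}
\jb{t}^{s-1}(t-\sigma)\leq C\big(\jb{\sigma}^{s-1}\jb{\xi}+\jb{\xi}^s\big)
\leq C\Big(\frac1{\jb{\xi}}+\frac1{\jb{\sigma}}\Big)\jb{\sigma}^{s-1}A(\sigma,\xi).
\end{equation}
The factor $\jb{t-k\sigma}^{-1}+\jb{\sigma}^{-1}$ has norm at most $2\sqrt\pi$ in $L^2(\dd\sigma)$. By the Cauchy-Schwarz inequality,
$$
\big|\jb{t}^{s-1}B[h](t)\big|^2\leq C\sum_{k=\pm1}\int_0^T\big|\jb{\sigma}^{s-1}\zeta(\sigma)\big|^2\,\big|(A\hat h_{1-k})(\sigma,t-k\sigma)\big|^2\,\dd\sigma .
$$
For $q=\infty$, we bound the last factor by \eqref{Ah}. For $q=2$, we first integrate it in $t$, and again use \eqref{Ah}.
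\end{proof}

\begin{proof}[Proof of Lemma \ref{lemV}]
By Lemma \ref{lememb}, $\jb{t}^sK\in L^2\cap L^\infty$, so that $\jb{t}^{s-1}K\in L^1$. Thus $\hat K$ has bounded continuous derivatives on $\R$ up to order $s-1$, and by {\bf (H)} so does $(1-\hat K)^{-1}$. Extend $F$ by zero outside $[0,T]$ and define $z\in L^2(\R)$ by $\hat z=(1-\hat K)^{-1}\hat F$. Then $z=F+K*z$ on $\R$, and the Plancherel and Leibniz formulas give
$$
\|\jb{t}^{s-1}z\|_{L^2(\R)}\leq C\|\hat z\|_{H^{s-1}(\R)}\leq C\|\hat F\|_{H^{s-1}(\R)}\leq CZ_T(F).
$$

We still have to check that $y=z$ on $[0,T]$. By the Paley-Wiener theorem \cite[Theorem 19.2]{Rudin}, a function of $L^2(\R)$ vanishes for $t<0$ if and only if its Fourier transform is the $L^2$ boundary value of a holomorphic function on $\{\operatorname{Im}\tau<0\}$ whose $L^2$ norms on horizontal lines are bounded. Multiplication by $(1-\hat K)^{-1}$ preserves this property by {\bf (H)}, so $z$ vanishes for $t<0$. Consequently $|y-z|(t)\leq\|K\|_{L^\infty}\int_0^t|y-z|$ almost everywhere on $[0,T]$, which forces $y=z$.
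\end{proof}

\subsection{Estimate of $\|g\|_{\Hc^n}$}

\begin{proposition}\label{propg}
If $\eps N_T(g)\leq1$, then for $0\leq n\leq s$ and $0\leq t\leq T$,
\begin{equation}\label{energy}
\|g(t)\|_{\Hc^n}\leq R_0+C\int_0^t\jb{\sigma}^{n+1}|\zeta(\sigma)|\,\dd\sigma .
\end{equation}
\end{proposition}

\begin{proof}
The assumption is used only through its consequence
\begin{equation}\label{crude}
\eps\|g(t)\|_{\Hc^{j+1}}\leq\jb{t}^{j},\qquad 0\leq j\leq s-1 .
\end{equation}
For every multi-index $\beta$ we have $\{\partial^\beta\phi,h\}=\partial_x\partial^\beta\phi\,(\partial_v-t\partial_x)h$ and $|\partial_x\partial^\beta\phi|\leq\jb{t}^{|\beta|}|\zeta|$. Together with \eqref{crude}, this gives
\begin{equation}\label{bracket}
\eps\|\{\partial^\beta\phi,\partial^\gamma g\}\|_{\Hc^0}\leq C\jb{t}^{|\beta|+|\gamma|+1}|\zeta|,\qquad|\gamma|\leq s-1 .
\end{equation}
Let $|\alpha|\leq n$ and $u=\partial^\alpha g$. Differentiating \eqref{eqg}, we obtain
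\begin{equation}\label{equ}
\partial_tu=\eps\{\phi,u\}+S,\qquad
S=\partial^\alpha(\eta'\,\partial_x\phi)+\eps\sum_{0\neq\beta\leq\alpha}\binom\alpha\beta\{\partial^\beta\phi,\partial^{\alpha-\beta}g\},
\end{equation}
and $\|S\|_{\Hc^0}\leq C\jb{t}^{n+1}|\zeta|$ by \eqref{bracket} and $\eta\in\Hc^{s+1}$. We multiply \eqref{equ} by $2wu$, where $w=\jb{v}^{2m_0}$, and integrate by parts. (For $|\alpha|=s$ this is justified by the usual mollification, $\phi$ being smooth in $(x,v)$ with bounded derivatives.) Since $|w'|\leq m_0w$ and $\eps\|u\|_{\Hc^0}\leq\jb{t}^n$,
$$
\frac{\dd}{\dd t}\|u\|_{\Hc^0}^2=\int_{\T\times\R}\big(2wuS-\eps w'u^2\,\partial_x\phi\big)\,\dd x\,\dd v\leq C\jb{t}^{n+1}|\zeta|\,\|u\|_{\Hc^0}.
$$
Summing over $\alpha$ gives $\frac{\dd}{\dd t}\|g\|_{\Hc^n}^2\leq C\jb{t}^{n+1}|\zeta|\,\|g\|_{\Hc^n}$, and \eqref{energy} follows by integration.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

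Suppose that $\eps N_T(g)\leq\delta$. For $2\leq n\leq s$, we divide \eqref{energy} by $\jb{t}^{n-2}$ and use $\sigma\leq t$. By Proposition \ref{propzeta},
$$
N_T(g)\leq R_0+C\int_0^T\jb{\sigma}^3|\zeta(\sigma)|\,\dd\sigma\leq R_0+C\|\jb{\sigma}^{4-s}\|_{L^2(\R)}\,Z_T(\zeta)\leq C_1R_0,
$$
where $C_1\geq1$ is finite because $s\geq5$. Take $c=\delta/(2C_1)$ and $\eps\leq c/R_0$. The continuous function $T\mapsto\eps N_T(g)$ is at most $\delta/2$ at $T=0$, and we have just shown that it takes no value in $(\delta/2,\delta]$. It is therefore at most $\delta/2$ for all $T$, and Propositions \ref{propzeta} and \ref{propg} apply on $[0,\infty)$.

The first one gives $\jb{t}^{s-1}|\zeta(t)|\leq CR_0$ and $Z_\infty(\zeta)\leq CR_0$. The second one and the Cauchy-Schwarz inequality then yield
$$
\|g(t)\|_{\Hc^n}\leq R_0+CR_0\Big(\int_0^t\jb{\sigma}^{2(n+2-s)}\,\dd\sigma\Big)^{1/2}.
$$
The right-hand side is at most $CR_0$ for $n=s-3$, and at most $CR_0\jb{t}^{5/2}$ for $n=s$. This proves \eqref{mainest}. \qed

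\section{Proof of Corollary \ref{scat}}\label{secscat}

For $|\alpha|\leq n\leq s-3$, the bound \eqref{bracket} also covers the term $\eps\{\phi,u\}$ of \eqref{equ}. Hence $\|\partial_tg\|_{\Hc^n}\leq C\jb{t}^{n+1}|\zeta|$, and
$$
\int_t^\infty\|\partial_tg(\sigma)\|_{\Hc^n}\,\dd\sigma\leq CZ_\infty(\zeta)\Big(\int_t^\infty\jb{\sigma}^{2(n+2-s)}\,\dd\sigma\Big)^{1/2}\leq\frac{CR_0}{\jb{t}^{s-n-5/2}} .
$$
The corollary follows with $g^\infty=g(0)+\int_0^\infty\partial_tg(\sigma)\,\dd\sigma$. \qed

\section{Kernels with finitely many modes}\label{secfinite}

Consider now $P(x)=\sum_{1\leq|k|\leq M}p_ke^{ikx}$ with $p_{-k}=p_k\in\R$, so that $\phi=\sum_kp_k\zeta_ke^{ik(x+tv)}$. We assume {\bf (H)} for each of the kernels $K_n(t)=-n^2p_n\,t\,\hat\eta_0(nt)\mathbf 1_{t\geq0}$, $1\leq n\leq M$. An echo from a mode $k$ to a lower mode $n$ costs one power of $t$, so we ask for more decay on the higher modes and set
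$$
b_k=s-1-M+|k| .
$$
These rates differ from the ones stated in \cite[Section 5]{FR}, which decrease with the mode. We do not claim the latter: in the last display of the sketch given there, we find the exponent $2k-2n+2$ rather than $2n-2k+2$.

\begin{theorem}
For these kernels and $s\geq2M+3$, Theorem \ref{main} holds, with constants depending also on $P$, when \eqref{mainest} is replaced by
$$
\frac{\|g(t)\|_{\Hc^s}}{\jb{t}^{M+3/2}}+\sum_{n=1}^M\jb{t}^{b_n}|\zeta_{\pm n}(t)|+\|g(t)\|_{\Hc^{s-M-2}}\leq CR_0 .
$$
\end{theorem}

\begin{proof}
We now put $|\zeta|=\sum_{n=1}^M|\zeta_n|$, $Z_T(\zeta)=\sum_{n=1}^M\|\jb{t}^{b_n}\zeta_n\|_{L^2(0,T)}$ and
$$
N_T(h)=\sup_{0\leq t\leq T}\ \max_{M+1\leq j\leq s}\frac{\|h(t)\|_{\Hc^j}}{\jb{t}^{j-M-1}},\qquad A(\sigma,\xi)=\jb{\xi}^{M+1}+\jb{\sigma}^{M+1-s}\jb{\xi}^s,
$$
so that \eqref{Ah} remains true. For $1\leq n\leq M$ and $h=\eta+\eps g$, equation \eqref{eqzeta} becomes
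$$
\zeta_n(t)=\hat g_n(0,nt)-\sum_{1\leq|k|\leq M}nkp_k\int_0^t(t-\sigma)\,\zeta_k(\sigma)\,\hat h_{n-k}(\sigma,nt-k\sigma)\,\dd\sigma .
$$
With $\xi=nt-k\sigma$, the substitute for \eqref{key} is
\begin{equation}\label{keyM}
\jb{t}^{b_n}(t-\sigma)\leq C\Big(\frac1{\jb{\xi}}+\frac1{\jb{\sigma}}\Big)\jb{\sigma}^{b_k}A(\sigma,\xi).
\end{equation}
To prove it, note that $t\leq|\xi|+M\sigma$ and that $b_n,b_k\in[s-M,s-1]$. If $|\xi|\geq\sigma$, the left-hand side is at most $C\jb{\xi}^s\leq C\jb{\sigma}^{b_k-1}A$. If $|\xi|<\sigma$, then $\jb{t}\leq C\jb{\sigma}$, and $k\geq n$ since otherwise $\xi\geq t$. Either $k=n$ and $t-\sigma\leq\xi$, or $k>n$ and $b_n+1\leq b_k$. In both cases the left-hand side is at most $C\jb{\sigma}^{b_k}\jb{\xi}\leq C\jb{\sigma}^{b_k}\jb{\xi}^{-1}A$.

Since $n$ and $k$ are nonzero, the Cauchy-Schwarz argument of Lemma \ref{lemB} applies to \eqref{keyM}. The proof of Lemma \ref{lemV} applies to $K_n$ with the exponent $b_n\leq s-1$. Thus, if $\eps N_T(g)\leq\delta$, we obtain $Z_T(\zeta)\leq CR_0$ and $\jb{t}^{b_n}|\zeta_n|\leq CR_0$ as in Proposition \ref{propzeta}. Inequality \eqref{crude} still holds, and with it \eqref{energy}. Since $\|\jb{t}^{s-M}|\zeta|\|_{L^2(0,T)}\leq Z_T(\zeta)$ and $M+2\leq s-M-1$, we get
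$$
N_T(g)\leq R_0+C\int_0^T\jb{\sigma}^{M+2}|\zeta(\sigma)|\,\dd\sigma\leq CR_0 .
$$
The continuation argument of Section \ref{secproof} is unchanged. The bounds on $g$ follow from \eqref{energy} at the orders $s$ and $s-M-2$ and the Cauchy-Schwarz inequality.
\end{proof}

\end{document}
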